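\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\Uh}{U_\hbar\g}
\newcommand{\cR}{\check R}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Quantum and classical orthogonal algebras]{An explicit isomorphism between quantum and classical orthogonal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g=\so_N$. By a theorem of Drinfeld, the quantum group $\Uh$ is isomorphic to $U\g[[\hbar]]$ as an algebra. We give a closed formula for such an isomorphism. It multiplies classical operators by square roots of Todd--type series in the Gelfand--Tsetlin subalgebra, and is characterised by its compatibility with a chain of coideal subalgebras. As a consequence, we obtain Gelfand--Tsetlin bases, with an explicit action of the generators, for all finite--dimensional irreducible representations of the Drinfeld--Jimbo quantum groups of types $\mathsf B$ and $\mathsf D$.
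\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\g$ be a complex simple Lie algebra and $\Uh$ its Drinfeld--Jimbo quantum group. This paper solves, for $\g=\so_N$, two problems which date from the early years of the subject.

The first concerns Drinfeld's theorem that the algebras $\Uh$ and $U\g[[\hbar]]$ are isomorphic \cite{Dr}. Its proof is cohomological and yields no formula. The problem is to write an isomorphism down, see \cite[\S6.4]{CP}.

The second concerns the bases which Gelfand and Tsetlin attached to the chain $\so_N\supset\so_{N-1}\supset\cdots$, and their formulae for the action of $\so_N$ \cite{GT,Mo}. The problem is to find the analogous bases and formulae for $U_\hbar\so_N$. The difficulty is that the inclusion $\so_{N-1}\subset\so_N$ does not deform to an inclusion of Drinfeld--Jimbo Hopf algebras.

\subsection{}
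The following is known.
\begin{enumerate}
\item Explicit isomorphisms for $\mathfrak{sl}_2$ go back to the 1980s \cite[\S6.4]{CP}. Gautam and Toledano Laredo found an explicit homomorphism from the quantum loop algebra of any $\g$ to its completed Yangian \cite{GTL}. By composing it with the evaluation homomorphism, Appel and Gautam solved the first problem for $\mathfrak{sl}_N$ \cite{AG}. This route is closed in the other types, where the Yangian has no evaluation homomorphism.
\item For any $\g$, quantum groups can be recovered from the Stokes data of the dynamical KZ equations \cite{TLX}. These data are transcendental. They have been evaluated in closed form in type $\mathsf A$ \cite{Xu}.
\item Gelfand--Tsetlin formulae exist for $U_\hbar\mathfrak{gl}_N$ \cite{Ji}. They also exist for the deformation of $U\so_N$ due to Gavrilik and Klimyk \cite{GK}, which is not the Drinfeld--Jimbo quantum group.
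\item Between $U_\hbar\so_{N-2}$ and $U_\hbar\so_N$ lies a coideal subalgebra which deforms $U\so_{N-1}$ \cite{NS,Le}. Its representations were studied for even $N$, with Gelfand--Tsetlin bases in view, by Kolb and Stephens \cite{KS}.
\end{enumerate}
To the best of our knowledge, neither problem had been solved for the series $\mathsf B$ or $\mathsf D$.

\subsection{}\label{ss:main}
Let $\g=\g_N\supset\g_{N-1}\supset\cdots\supset\g_2$ be the chain of orthogonal Lie algebras, with $N\geq3$. Quantum groups and the coideal subalgebras in (4) alternate to give a chain
\[\Uh=A_N\supset A_{N-1}\supset\cdots\supset A_2\]
in which $A_k$ deforms $U\g_k$ (see \ref{ss:chain}). Let $V=\C^N$ be the vector representation, and $*$ the anti--involution which exchanges the Chevalley generators $E_i$ and $F_i$. Our main result is the following.

\begin{thm}
The formulae of \ref{ss:formulae} define an algebra isomorphism $\Phi:\Uh\to U\g[[\hbar]]$, for which the following holds.
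\begin{enumerate}
\item $\Phi$ is the identity modulo $\hbar$ and commutes with $*$.
\item $\Phi(A_k)=U\g_k[[\hbar]]$ for every $k$.
\item $\Phi$ is the only homomorphism satisfying (1) and (2).
\item Each finite--dimensional irreducible representation of $\Uh$ has an orthonormal basis adapted to the chain $(A_k)$. The matrix of $a\in\Uh$ in this basis is the matrix of $\Phi(a)$ in the classical Gelfand--Tsetlin basis.
\item On $V\otimes U\g[[\hbar]]$, the quantum and classical coproducts are conjugate by the explicit matrix $J_N$ of \ref{ss:S}.
\item On any finite--dimensional irreducible $\g$--module, the formulae define analytic functions of $\hbar\in\mathbb R$. They give the corresponding irreducible representation of $U_q\g$ for each $q=e^{\hbar/2}>0$.
\end{enumerate}
\end{thm}

The theorem covers the spin representations. It does not cover $\mathfrak{sp}_{2n}$, $n\geq3$, or the exceptional Lie algebras. These have no multiplicity--free chain of reductive subalgebras, and our method says nothing about them.

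\subsection{}
The form of $\Phi$ comes from \cite{GTL}. The idea of that paper is that a rational operator can be turned into its trigonometric counterpart by multiplying it by the square root of a series in commuting elements. This series is a product of factors
\begin{equation}\label{eq:s}
s(u)=\frac{e^{\hbar u/2}-e^{-\hbar u/2}}{\hbar u}
\end{equation}
and their inverses. Identities are then proved by comparing rational and trigonometric partial fractions, and by separating points with finite--dimensional representations.

We carry this out with the centres of the $U\g_k$ in place of the Cartan currents of the Yangian. One new feature is that the Cartan subalgebra of $\g$ is not diagonal in the Gelfand--Tsetlin basis, so it has to be deformed too (Corollary \ref{ss:cartan}). Another is that half of the algebras $A_k$ have no $R$--matrix, and a solution of the reflection equation takes its place.

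Our partial fractions arise from rank one perturbations, as in Gould's calculation of Wigner coefficients \cite{Go}. The characterisation (3) is modelled on the work of Alekseev and Meinrenken on the Ginzburg--Weinstein map \cite{AM}.

\subsection{Outline of the paper}
Section \ref{se:prelim} fixes notation and proves a separation lemma. Section \ref{se:def} contains the formulae for $\Phi$. In Section \ref{se:chain}, we construct the chain $(A_k)$ and find the spectrum of the associated $K$--matrices. In Section \ref{se:CG}, we compute the Clebsch--Gordan coefficients of tensoring with $V$. Theorem \ref{ss:main} is deduced in Section \ref{se:proof}.

\section{Orthogonal Lie algebras and quantum groups}\label{se:prelim}

\subsection{The Lie algebra $\g$}
Let $v_1,\dots,v_N$ be the standard basis of $V$. Set $i'=N+1-i$ and $n=\lfloor N/2\rfloor$. The Lie algebra $\g$ is spanned by the matrices $G_{ij}=e_{ij}-e_{j'i'}$.

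Let $\ip{\cdot}{\cdot}$ be the symmetric bilinear form for which the $v_i$ are orthonormal. We denote adjoints by $*$, and write $v^*=\ip v\cdot$. Transposition extends to an anti--involution $*$ of $U\g$. Every irreducible finite--dimensional $\g$--module is given a non--degenerate symmetric bilinear form which is contravariant for $*$. All orthogonality statements refer to such forms.

Set $H_i=G_{ii}$ for $i\leq n$, and identify the Cartan subalgebra with its dual by declaring the $H_i$ orthonormal. Set $E_i=G_{i,i+1}$ for $i\leq n$, except that $E_n=G_{n-1,n+1}$ if $N$ is even. With $F_i=E_i^*$, the simple roots are $\alpha_i=[E_i,F_i]$.

Let $\Delta_0:U\g\to\End V\otimes U\g$ be the coproduct, with the first factor evaluated on $V$. The Casimir tensor is $\Omega=\sum e_{ij}\otimes G_{ji}$.

\subsection{The subalgebras $\g_k$}
Call $k$ \emph{standard} if $k\equiv N$ mod $2$, and \emph{intermediate} otherwise. For standard $k\geq2$, let $v_+$ and $v_-$ be the first and last of the $k$ middle basis vectors of $V$, and set
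\[f_k=\frac{v_++v_-}{\sqrt2},\qquad f_{k-1}=\frac{v_--v_+}{\sqrt2}\]
If $N$ is odd, set $f_1=v_{n+1}$. Let $V_k$ be the span of $f_1,\dots,f_k$, and $\pi_k$ the orthogonal projection onto it. Then $\g_k=\pi_k\g\pi_k$ is isomorphic to $\so_k$, and its Casimir tensor is $\Omega_k=\pi_k\Omega\pi_k$. Note that $f_k^*\Omega f_k=0$.

The centre $Z_k$ of $U\g_k$ is fixed pointwise by $*$. Indeed, $*$ is the antipode followed by conjugation by $\sigma:v_i\mapsto v_{i'}$. Both maps fix the standard generators of $Z_k$, except for the Pfaffian when $k=2m$. Both multiply the Pfaffian by $(-1)^m$, because the eigenvalue $-1$ of $\sigma$ has multiplicity $m$ on $V_{2m}$.

\subsection{Gelfand--Tsetlin bases \cite{GT,Mo}}\label{ss:GT}
The irreducible $\g_k$--module of highest weight $\lambda$ restricts to $\g_{k-1}$ without multiplicities. The highest weights $\nu$ which occur are those with entries congruent to the $\lambda_a$ modulo $\mathbb Z$ and such that
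\[\begin{aligned}
&\lambda_1\geq\nu_1\geq\lambda_2\geq\cdots\geq\lambda_m\geq|\nu_m| &&(k=2m+1)\\
&\lambda_1\geq\nu_1\geq\lambda_2\geq\cdots\geq\nu_{m-1}\geq|\lambda_m| &&(k=2m)
\end{aligned}\]
An irreducible $\g$--module $M$ thus has an orthonormal basis $\xi_\Lambda$ of joint eigenvectors of $Z_2,\dots,Z_N$. It is indexed by the \emph{patterns} $\Lambda=(\lambda^N,\dots,\lambda^2)$ of successive highest weights.

The tensor product of $V_k$ with the irreducible $\g_k$--module of highest weight $\lambda$ is also multiplicity--free. Its summands have highest weights of the form $\mu=\lambda\pm\epsilon_a$ or, for odd $k$, $\mu=\lambda$. On the summand $\mu$, the operator $\Omega_k$ acts by
\begin{equation}\label{eq:x}
x_k(\lambda,\mu)=\tfrac12\bigl(c_k(\mu)-c_k(\lambda)-k+1\bigr),\qquad c_k(\lambda)=\sum_a\lambda_a(\lambda_a+k-2a)
\end{equation}

\subsection{Deep patterns}\label{ss:deep}
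A pattern is \emph{$d$--deep} if its entries are integers and, for each $k$, any two of the numbers $0,|\lambda^k_a|,|\lambda^{k-1}_b|$ differ by at least $d$. We then call $\xi_\Lambda$ a $d$--deep vector.

\begin{lem}
Let $u\in U\g$.
\begin{enumerate}
\item There is an $e$ such that, for all $d$, $u$ maps $(d+e)$--deep vectors into the span of the $d$--deep ones.
\item If $u$ kills all $d$--deep vectors for some $d$, then $u=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The element $u$ lies in a finite--dimensional submodule for the adjoint action. It changes each $\lambda^k$ by a $\g_k$--weight of that module.

(2) The integer patterns which are not $d$--deep lie on finitely many affine hyperplanes. Multiply the equations of these hyperplanes, and of their images under the shifted actions of the Weyl groups of the $\g_k$. By the Harish--Chandra isomorphism, the resulting polynomial is the eigenvalue on $\xi_\Lambda$ of some $c\in Z_2\cdots Z_N$. Since integer patterns are Zariski dense, $c\neq0$. Now $uc$ kills every representation of $SO_N$, so $uc=0$. As $U\g$ is a domain, $u=0$.
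\end{proof}

\subsection{The quantum group}\label{ss:Uh}
Set $q=e^{\hbar/2}$ and $\delta=q-q^{-1}$. The algebra $\Uh$ is topologically generated over $\C[[\hbar]]$ by $H_i,E_i,F_i$. The relations are the classical ones involving the $H_i$, the $q$--Serre relations, and $[E_i,F_j]=\delta_{ij}(q^{\alpha_i}-q^{-\alpha_i})/\delta$. The $H_i$ are primitive, and
\[\Delta(X)=X\otimes q^{\alpha_i/2}+q^{-\alpha_i/2}\otimes X\qquad(X=E_i,F_i)\]
For standard $k$, the generators belonging to $\g_k$ generate a Hopf subalgebra $U_\hbar\g_k$.

Tensor products are completed, and $\equiv$ denotes congruence modulo $\hbar$ unless stated otherwise. Finite--dimensional modules are free of finite rank over $\C[[\hbar]]$. We use the following standard facts \cite{Dr,CP,Ka}.

\begin{itemize}
\item[(Q1)] $\Uh$ is a flat deformation of $U\g$. The anti--involution $*$ which fixes $H_i$ and exchanges $E_i$ and $F_i$ commutes with $\Delta$.
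\item[(Q2)] The universal $R$--matrix satisfies $R\equiv1$ and $R^*=R_{21}$, and
\[R=q^{\sum H_i\otimes H_i}\Bigl(1+\delta\sum_iq^{-(\alpha_i,\alpha_i)/2}\,q^{\alpha_i/2}E_i\otimes q^{-\alpha_i/2}F_i+\cdots\Bigr)\]
The omitted terms have weight $(\beta,-\beta)$, where $\beta$ is a sum of at least two simple roots. For standard $k$, the terms in the bracket with $\beta$ in the root lattice of $\g_k$ are those of the $R$--matrix of $U_\hbar\g_k$.
\item[(Q3)] Each irreducible $\g$--module $M$ deforms to a $\Uh$--module $M_\hbar$ with a contravariant form. This deformation is unique up to an isometry $\equiv1$. The module $V\otimes M_\hbar$ decomposes as $V\otimes M$ does. If $\Omega$ acts on a classical summand by $x$, then $L=R_{21}R$ acts on its deformation by $e^{\hbar x}$. In particular, $(L-1)/\hbar\equiv\Omega$.
\item[(Q4)] If $\mathfrak k$ is semisimple, any flat deformation of $U\mathfrak k$ is isomorphic to $U\mathfrak k[[\hbar]]$ by a map $\equiv1$. Any two deformations of a finite--dimensional $\mathfrak k$--module are isomorphic.
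\end{itemize}

The generators of $\Uh$ act on $V[[\hbar]]$, which we still denote by $V$, by their classical matrices. Set $\rho_i=-\rho_{i'}=N/2-i$ for $i\leq n$, and $\rho_{n+1}=0$ if $N$ is odd. The vector $\omega=\sum q^{\rho_i}v_i\otimes v_{i'}$ is invariant. The braiding $\cR$ of $V\otimes V$ satisfies \cite[\S8.4]{KlS}
\begin{equation}\label{eq:BMW}
\cR-\cR^{-1}=\delta(1-\omega\omega^*),\qquad\cR\omega=q^{1-N}\omega
\end{equation}

\section{Definition of the isomorphism}\label{se:def}

\subsection{Commuting parameters}\label{ss:xy}
Introduce variables $\ell^k_a$, $1\leq a\leq\lfloor k/2\rfloor$. We identify a symmetric polynomial in their squares with the element of $Z_k$ whose eigenvalue at the highest weight $\lambda$ is obtained by setting $\ell^k_a=\lambda_a+k/2-a$. For $k\geq2$, consider the multisets
\[\begin{aligned}
\mathbf x_k&=\{\pm\ell^k_a-\tfrac{k-2}2\}_a, &&\text{together with }-\tfrac{k-1}2\text{ if $k$ is odd}\\
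\mathbf y_k&=\{\pm\ell^{k-1}_a-\tfrac{k-1}2\}_a, &&\text{together with }-\tfrac{k-2}2\text{ if $k$ is even}
\end{aligned}\]
They have $k$ and $k-1$ elements respectively. We regard symmetric polynomials in $\mathbf x_k$ as elements of $1\otimes Z_k$, and symmetric polynomials in $\mathbf y_k$ as elements of $\Delta_0(Z_{k-1})$.

These two algebras generate a commutative subalgebra $C_k\subset\End V\otimes U\g_k$. It commutes with $\Omega_k$, $\Omega_{k-1}$, $\pi_{k-1}$, and with $f_if_j^*$ for $i,j\geq k$.

\subsection{The series $T_k$}
Let $\bar k$ be whichever of $k,k+1$ is standard. Set
\[\zeta_k=q^{\bar k/2-1},\qquad\gamma_k(u)=\zeta_kq^u+\zeta_k^{-1}q^{-u}\]
and, with $s$ as in \eqref{eq:s},
\[T_k(u)=\frac{\prod_{x\in\mathbf x_k}s(u-x)}{\prod_{y\in\mathbf y_k}s(u-y)},\qquad
\Gamma_k=\frac{\prod_{x\in\mathbf x_k}\gamma_k(x)}{\prod_{y\in\mathbf y_k}\gamma_k(y)}\]
These lie in $C_k[u][[\hbar]]$, and $T_k\equiv1$, $\gamma_k\equiv\Gamma_k\equiv2$. Taking square roots with positive constant term, define
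\begin{gather*}
\psi_k(x)=\bigl(\gamma_k(x)T_k(x)\bigr)^{-1/2},\qquad
\chi_k(y)=\hbar\Bigl(\frac{T_k(y)}{\gamma_k(y)}\Bigr)^{1/2}\\
\phi_k(y,x)=\frac1{s(x-y)}\Bigl(\frac{T_k(y)}{T_k(x)}\Bigr)^{1/2}\Bigl(\frac{\gamma_k(x)}{\gamma_k(y)}\Bigr)^{\pm1/2}
\end{gather*}
where the sign is $+$ for standard $k$ and $-$ for intermediate $k$.

We substitute matrices in these series with the convention that $\Omega_k^0=\pi_k$. The expression $\phi_k(\Omega_{k-1},\Omega_k)$ is obtained by replacing each monomial $y^ix^j$ by $\Omega_{k-1}^i\Omega_k^j$.

\subsection{The matrices $S_k$}\label{ss:S}
For standard $k\geq3$, set
\begin{equation}\label{eq:SI}
S_k=1-\pi_k+\phi_k(\Omega_{k-1},\Omega_k)+f_kf_k^*\,\Gamma_k^{1/2}\psi_k(\Omega_k)
\end{equation}
For intermediate $k\geq2$, let $v_\pm$ be the vectors attached to $k+1$, and set
\begin{multline}\label{eq:SII}
S_k=1-\pi_{k+1}+\phi_k(\Omega_{k-1},\Omega_k)
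+\bigl(\zeta_k^{1/2}v_-f_k^*q^{\Omega_k}-\zeta_k^{-1/2}v_+f_k^*q^{-\Omega_k}\bigr)\psi_k(\Omega_k)\\
+\bigl(\zeta_k^{1/2}v_++\zeta_k^{-1/2}v_--\chi_k(\Omega_{k-1})\Omega_kf_k\bigr)f_{k+1}^*\,\Gamma_k^{-1/2}
\end{multline}
Then $S_k\in\End V\otimes U\g_k[[\hbar]]$ and $S_k\equiv1$. Moreover, $S_k$ differs from the identity only in the block $V_{\bar k}$.

Let $J_k=J_{k-1}S_k$, starting from $J_2=1$ if $N$ is even and from $J_1=1$ if $N$ is odd. For standard $k\geq3$, define a column vector in $V_k\otimes U\g_k[[\hbar]]$ by
\begin{equation}\label{eq:Theta}
\Theta_k=J_{k-1}\Bigl(\Gamma_k^{1/2}+\zeta_k\,q^{\Omega_{k-1}}\chi_k(\Omega_{k-1})\,\Omega_k\Bigr)f_k
\end{equation}

\subsection{The images of the generators}\label{ss:formulae}
For each $i\geq1$ such that $k=N+2-2i$ is at least $3$, set
\begin{equation}\label{eq:Phi}
\Phi(q^{H_i})=\zeta_k^{-1/2}\,v_i^*\Theta_k,\qquad
\Phi(q^{H_i-\alpha_i/2}E_i)=\frac{q^{1/2}\zeta_k^{-1/2}}{q-q^{-1}}\;v_{i+1}^*\Theta_k
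\end{equation}
If $N$ is even, set in addition
\begin{equation}\label{eq:PhiD}
\Phi(H_n)=H_n,\qquad
\Phi(q^{H_{n-1}-\alpha_n/2}E_n)=\frac{q^{1/2}\zeta_4^{-1/2}}{q-q^{-1}}\;v_{n+1}^*\Theta_4
\end{equation}
Finally, set $\Phi(F_i)=\Phi(E_i)^*$. The images of the $H_i$ are obtained by taking logarithms.

The length of these formulae does not grow with $N$. Of the factors of $J_{k-1}$, only $S_{k-1}$ contributes to $v_i^*\Theta_k$, and only $S_{k-3}S_{k-2}S_{k-1}$ to $v_{i+1}^*\Theta_k$.

\subsection{}\label{ss:cartan}
The matrix coefficients of the Cartan generators are particularly simple.

\begin{cor}
Let $k=N+2-2i\geq3$. Let $\Lambda,\Lambda'$ be patterns with the same top row, whose rows of index $k-1$ are $\nu$ and $\nu'$. Set $y=x_{k-1}(\nu',\nu)$. Then
\[\ip{\xi_{\Lambda'}}{\Phi(q^{H_i})\xi_\Lambda}=\delta_{\Lambda\Lambda'}\Bigl(\frac{\Gamma_k}{\Gamma_{k-1}}\Bigr)^{1/2}
+\frac\hbar{\gamma_k(y)}\Bigl(\frac{T_k(y)}{T_{k-1}(y)}\Bigr)^{1/2}\ip{\xi_{\Lambda'}}{H_i\xi_\Lambda}\]
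where $T_k,\Gamma_k$ are evaluated on the rows of $\Lambda$, and $T_{k-1},\Gamma_{k-1}$ on those of $\Lambda'$.
\end{cor}
\begin{proof}
By \eqref{eq:SII}--\eqref{eq:Phi},
\[\Phi(q^{H_i})=f_k^*\Gamma_{k-1}^{-1/2}\Gamma_k^{1/2}f_k-f_{k-1}^*\psi_{k-1}(\Omega_{k-1})\chi_k(\Omega_{k-1})\Omega_kf_k\]
The vector $\Omega_k(f_k\otimes\xi_\Lambda)$ has type $\nu$ under $\Delta_0(\g_{k-1})$. Hence $\Omega_{k-1}$ acts by $y$ on its component of type $\nu'$ under $1\otimes\g_{k-1}$. It remains to note that $f_{k-1}^*\Omega_kf_k=-H_i$.
\end{proof}

For example, on the spin representation of $\so_3$ this gives a symmetric $2\times2$ matrix with diagonal entries $(q^{1/2}+q^{-1/2})/2$ and off--diagonal entries $\pm(q^{1/2}-q^{-1/2})/2$. Its eigenvalues are $q^{\pm1/2}$, as they should be.

\section{The quantum Gelfand--Tsetlin chain}\label{se:chain}

We construct here the subalgebra $A_{N-1}\subset\Uh$. The construction is an instance of those in \cite{NS,Le,BK}, and Proposition \ref{ss:spectrum} is closely related to the comparison theorem of \cite{DNTY}. We give direct proofs in our normalisation.

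\subsection{The matrix $K$}\label{ss:K}
Let $v_+=v_1$, $v_-=v_N$, $\zeta=q^{N/2-1}$, and set
\[w=\zeta^{1/2}v_++\zeta^{-1/2}v_-,\qquad K=1-\zeta^{-1}ww^*\]
Then $Kv_+=-\zeta^{-1}v_-$ and $Kw=-\zeta^{-2}w$, while $K=1$ on $V_{N-2}$. Write $K_2=1\otimes K$.

\begin{lem}
For any $v\in V$, $\cR K_2\cR(v\otimes w)=Kv\otimes w$. Moreover, $\cR K_2\cR K_2\,\omega=\zeta^{-4}\omega$.
\end{lem}
\begin{proof}
By (Q2), $\cR(v\otimes v_-)=v_-\otimes q^{-H_1}v$ and $\cR^{-1}(v\otimes v_+)=v_+\otimes q^{-H_1}v$. With \eqref{eq:BMW}, this gives
\[\cR(v\otimes w)=w\otimes q^{-H_1}v+\delta\zeta^{1/2}v\otimes v_+-\delta\zeta^{-1/2}\ip{v_-}v\,\omega\]
Since $(1\otimes w^*)\omega=w$, it follows that
\[\cR(w\otimes w)=q\,w\otimes w-\delta\zeta^{-1}\omega,\qquad
(1\otimes w^*)\cR(v\otimes w)=\delta\zeta v+q^{-1}\ip wvw\]
By \eqref{eq:BMW} again, $\cR^2=1+\delta\cR-\delta q^{-1}\zeta^{-2}\omega\omega^*$. Therefore
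\[\begin{split}
\cR K_2\cR(v\otimes w)&=(\cR^2-\delta\cR)(v\otimes w)-q^{-1}\zeta^{-1}\ip wv\,\cR(w\otimes w)\\
&=v\otimes w-\zeta^{-1}\ip wv\,w\otimes w
\end{split}\]
For the second identity, we compute in turn
\begin{gather*}
K_2\omega=\omega-\zeta^{-1}w\otimes w,\qquad\cR K_2\omega=q\zeta^{-2}(\omega-\zeta w\otimes w)\\
K_2(\omega-\zeta w\otimes w)=\omega,\qquad\cR\omega=q^{-1}\zeta^{-2}\omega\qedhere
\end{gather*}
\end{proof}

\subsection{The matrix $\K$}\label{ss:calK}
Evaluate the first factor of $R$ and $R_{21}$ on $V$, and set
\[\K=R_{21}(K\otimes1)R\in\End V\otimes\Uh,\qquad\eta=R_{21}(w\otimes1)\in V\otimes\Uh\]
We regard $\eta$ as a map $M\to V\otimes M$ for any module $M$. By (Q2), $\K$ is self--adjoint and
\begin{equation}\label{eq:rank1}
L=\K+\zeta^{-1}\eta\eta^*
\end{equation}

\begin{lem}\hfill
\begin{enumerate}
\item $\K(v_+\otimes m)=-\zeta^{-1}v_-\otimes m$, and $\pi_{N-2}\K\pi_{N-2}$ is the matrix $L$ of $U_\hbar\g_{N-2}$.
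\item $v_1^*\eta=\zeta^{1/2}q^{H_1}$. If $F_iv_1=v_j$, then $v_j^*\eta=\zeta^{1/2}q^{-1/2}\delta\,q^{H_1-\alpha_i/2}E_i$.
\end{enumerate}
\end{lem}
\begin{proof}
With respect to the decomposition $V=\C v_+\oplus V_{N-2}\oplus\C v_-$, the matrix $R$ is block upper triangular. Its diagonal blocks are $q^{H_1}$, the $R$--matrix of $U_\hbar\g_{N-2}$, and $q^{-H_1}$. The matrix $R_{21}$ is its adjoint. Part (1) follows from this and from $Kv_+=-\zeta^{-1}v_-$. Part (2) is read off from (Q2), using $(\alpha_i,H_1)=1$.
\end{proof}

\subsection{The subalgebra $B$}\label{ss:B}
Let $B$ be the set of $a\in\Uh$ such that, with the second factor evaluated on $V$,
\[\Delta(a)(1\otimes w)=a\otimes w\qquad\text{and}\qquad(1\otimes w^*)\Delta(a)=a\otimes w^*\]

\begin{prop}\hfill
\begin{enumerate}
\item $B$ is a closed, $*$--stable subalgebra which contains $U_\hbar\g_{N-2}$, and $\Delta(B)\subset\Uh\otimes B$.
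\item The maps $\eta$, $\eta^*$ and $\K$ are $B$--linear, and the entries of $\K$ lie in $B$.
\item $B$ is a flat deformation of $U\g_{N-1}$. It is topologically generated by the entries of $(\K-K\otimes1)/\hbar$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) follows from the definition, coassociativity, and the fact that $U_\hbar\g_{N-2}$ acts on $v_\pm$ by the counit.

(2) Let $\beta$ denote the braiding. On $V\otimes M$, we have $\K=\beta_{M,V}(1\otimes K)\beta_{V,M}$, and $\eta(m)=\beta_{M,V}(m\otimes w)$. This proves $B$--linearity. By the hexagon identities, $\K$ acts on $V\otimes(M\otimes V)$ as
\[(\beta_{M,V}\otimes1)(1\otimes\cR K_2\cR)(\beta_{V,M}\otimes1)\]
By Lemma \ref{ss:K}, this operator maps $v\otimes m\otimes w$ to $\K(v\otimes m)\otimes w$. Taking $M=\Uh$ shows that the entries of $\K$ satisfy the first condition defining $B$. The second follows because $\K^*=\K$.

(3) If $\hbar a\in B$, then $a\in B$. Thus $B$ is flat, and $B/\hbar B$ embeds in $U\g$. An element $u$ of the image satisfies $\Delta(u)(1\otimes f_N)=u\otimes f_N$. The leading term of this equation is $\sum_j\partial_j\bar u\otimes X_jf_N=0$, where $\bar u$ is the symbol of $u$ and $(X_j)$ is a basis of $\g$. Since $\g_{N-1}$ is the stabiliser of $f_N$, we get $\bar u\in S\g_{N-1}$. By induction on the degree, $u\in U\g_{N-1}$.

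Conversely, $K\equiv1-2f_Nf_N^*$ and (Q3) give $\pi_{N-1}(\K-K\otimes1)\pi_{N-1}/\hbar\equiv\Omega_{N-1}$. The entries of $\Omega_{N-1}$ span $\g_{N-1}$.
\end{proof}

\subsection{The chain and its bases}\label{ss:chain}
For standard $k$, set $A_k=U_\hbar\g_k$. For standard $k\geq3$, let $A_{k-1}$, $\K_{k-1}$ and $\eta_k$ be the objects $B$, $\K$ and $\eta$ attached to $U_\hbar\g_k$ and $V_k$. Each $A_k$ is $*$--stable, and $\Delta(A_k)\subset\Uh\otimes A_k$.

The algebra $A_k$ is a trivial deformation of $U\g_k$. This follows from (Q4) if $k\geq3$, and holds for $k=2$ because $A_2$ is topologically generated by one element. The centre of $A_k$ therefore surjects onto $Z_k$.

Consider a finite--dimensional $\Uh$--module. By Hensel's lemma, the $\g_k$--isotypic projections of its reduction lift uniquely to idempotents $p^k_\nu$ in the image of the centre of $A_k$. We say that the vectors in the image of $p^k_\nu$ have \emph{type} $\nu$ under $A_k$. These idempotents commute with each other and with $A_k$--linear maps. By uniqueness, they are self--adjoint for a contravariant form.

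On $M_\hbar$, their joint eigenspaces have rank one. Each $\xi_\Lambda$ thus lifts to a unique joint eigenvector of norm $1$. These lifts form the \emph{quantum Gelfand--Tsetlin basis} of $M_\hbar$. From now on, we use this basis to identify $M_\hbar$ with $M[[\hbar]]$.

\subsection{The spectrum of $\K$}\label{ss:spectrum}
Let $M$ have an integer highest weight, and let $W_\nu=p^{N-1}_\nu M_\hbar$ be non--zero. Up to isomorphism, the $B$--module $W_\nu$ does not depend on $M$. For $N\geq4$, this follows from (Q4). For $N=3$, it follows by tensoring with $w$ and projecting to the Cartan component of $M_\hbar\otimes V$, which is a $B$--linear injection.

Since $\K\equiv1-2f_Nf_N^*$, we have a decomposition $V\otimes W_\nu=(V\otimes W_\nu)^+\oplus(V\otimes W_\nu)^-$, where $\K\equiv\pm1$ on the two summands. The second is isomorphic to $W_\nu$. The first is a direct sum of modules $W_\mu$, without multiplicities. By Schur's lemma, $\K$ acts by a scalar $\kappa_-(\nu)$ on the second summand, and by a scalar $\kappa(\nu,\mu)$ on $W_\mu\subset(V\otimes W_\nu)^+$. These scalars are independent of $M$, because the entries of $\K$ lie in $B$.

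\begin{prop}
$\kappa(\nu,\mu)=e^{\hbar x_{N-1}(\nu,\mu)}$ and $\kappa_-(\nu)=-\zeta^{-2}$.
\end{prop}
\begin{proof}
Write $|\nu|=\sum_a|\nu_a|$, and assume first that $|\mu|>|\nu|$. Take for $M$ the module of highest weight $(|\nu_1|,|\nu_2|,\dots)$, with a zero appended if $N$ is even. By \ref{ss:GT}, it contains $\nu$ but not $\mu$. Hence $\eta^*$ vanishes on $W_\mu\subset V\otimes W_\nu$, and $\K=L$ there by \eqref{eq:rank1}. By (Q3), $\kappa(\nu,\mu)=e^{\hbar x}$, where $\Omega$ acts by $x$ on the reduction of $W_\mu$. That reduction lies in $V_{N-1}\otimes M$. So $\Omega_{N-1}$ also acts on it by $x$, and $x=x_{N-1}(\nu,\mu)$.

To treat the other cases, let $\K_{V\otimes M}$ and $1\otimes\K_M$ be the two actions of $\K$ on $V\otimes V\otimes M_\hbar$. The braid relations give
\[\K_{V\otimes M}\,(1\otimes\K_M)=\beta_{M,V\otimes V}\,(1\otimes\cR K_2\cR K_2)\,\beta_{V\otimes V,M}\]
Since $\omega$ is invariant, Lemma \ref{ss:K} shows that this operator acts by $\zeta^{-4}$ on $\omega\otimes W_\nu$.

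Let $p$ be the projection of $V\otimes W_\nu$ onto one of its irreducible summands $W'$, and $\kappa$ the eigenvalue of $\K$ on $W'$. Then $1\otimes p$ commutes with both factors above. The space $(1\otimes p)(\omega\otimes W_\nu)$ is a non--zero submodule of $V\otimes W'$, of type $\nu$. It follows that $\zeta^{-4}/\kappa$ is an eigenvalue of $\K$ on the part of $V\otimes W'$ of type $\nu$.

For $\mu\neq\nu$, this says that $\kappa(\nu,\mu)\kappa(\mu,\nu)=\zeta^{-4}$. Since $x_{N-1}(\nu,\mu)+x_{N-1}(\mu,\nu)=2-N$, the case $|\mu|<|\nu|$ follows from the first one. For $W'\cong W_\nu$, the eigenvalues $\kappa$ and $\zeta^{-4}/\kappa$ are both congruent to $1$, or both to $-1$, so they coincide. Thus $\kappa_-(\nu)=-\zeta^{-2}$, and $\kappa(\nu,\nu)=\zeta^{-2}=e^{\hbar x_{N-1}(\nu,\nu)}$.
\end{proof}

\section{Clebsch--Gordan coefficients}\label{se:CG}

In this section, $M$ is an irreducible $\g$--module with integer highest weight.

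\subsection{Coupled vectors}\label{ss:coupled}
The algebras $1\otimes Z_j$, $j\geq k$, and $\Delta_0(Z_j)$, $j\leq k$, commute with each other. By \ref{ss:GT}, their joint eigenspaces in $V_k\otimes M$ are lines, labelled by sequences
\[(\lambda^N,\dots,\lambda^k;\mu^k,\dots,\mu^2)\]
A \emph{coupled vector of level $k$} is a unit vector in one of these lines or, if $k$ is intermediate, a vector $f_{k+1}\otimes\xi_\Lambda$. The former is called $d$--deep if $(\lambda^N,\dots,\lambda^k,\mu^{k-1},\dots,\mu^2)$ is a $d$--deep pattern, and the latter if $\Lambda$ is.

These vectors have quantum analogues. Let $\tilde p^j_\mu$ be the idempotents of \ref{ss:chain} for the module $V\otimes M_\hbar$. Since $\Delta(A_i)\subset\Uh\otimes A_j$ for $i\leq j$, the idempotents $1\otimes p^j_\lambda$, $j\geq k$, and $\tilde p^j_\mu$, $j\leq k$, commute with each other.

If $k$ is standard, they commute with the matrix $L_k$ of $U_\hbar\g_k$, which acts on $V_k\otimes M_\hbar$. If $k$ is intermediate, they commute with $L_k:=\K_k$, which acts on $V_{k+1}\otimes M_\hbar$. Each coupled vector $u$ of level $k$ therefore lifts to a unique joint eigenvector $\hat u$ of norm $1$ of these idempotents and of $L_k$. By (Q3) and Proposition \ref{ss:spectrum},
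\begin{equation}\label{eq:eigen}
L_k\hat u=\begin{cases}e^{\hbar x}\,\hat u&\text{if $u\in V_k\otimes M$ and $\Omega_ku=xu$}\\
-\zeta_k^{-2}\,\hat u&\text{if $u=f_{k+1}\otimes\xi_\Lambda$}\end{cases}
\end{equation}

\subsection{}\label{ss:CG}
The following is the main step in the proof of Theorem \ref{ss:main}.

\begin{prop}
There is a $d$, depending only on $N$, for which the following holds.
\begin{enumerate}
\item $\hat u=J_ku$ for every $d$--deep coupled vector $u$ of level $k$.
\item $\eta_k\xi_\Lambda=\Theta_k\xi_\Lambda$ for every standard $k\geq3$ and $d$--deep pattern $\Lambda$.
\end{enumerate}
\end{prop}

We prove it in \ref{ss:la}--\ref{ss:intermediate}, by induction on $k$, increasing $d$ at each step. The induction starts with $k=2$ if $N$ is even and with $k=1$ if $N$ is odd. In both cases, the coupled vectors are, up to sign, of the form $v_i\otimes\xi_\Lambda$ and equal their lifts.

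\subsection{Rank one perturbations}\label{ss:la}

\begin{lem}
Let $D=\operatorname{diag}(d_l)$, and let $A$ be a symmetric matrix with an orthonormal basis of eigenvectors $z_j$, of eigenvalues $a_j$. Assume that the $a_j$ and $d_l$ are all distinct, and that one of the following holds.
\begin{enumerate}
\item[(i)] $A=D+\varepsilon bb^*$. In this case, set $c_j=\ip b{z_j}$.
\item[(ii)] $A=\left(\begin{smallmatrix}D&b\\b^*&a\end{smallmatrix}\right)$. In this case, set $\varepsilon=1$ and let $c_j$ be the last coordinate of $z_j$.
\end{enumerate}
Then,
\[\varepsilon b_l^2=-\frac{\prod_j(d_l-a_j)}{\prod_{m\neq l}(d_l-d_m)},\qquad
\varepsilon c_j^2=\frac{\prod_l(a_j-d_l)}{\prod_{i\neq j}(a_j-a_i)},\qquad
(z_j)_l=\frac{\varepsilon c_jb_l}{a_j-d_l}\]
\end{lem}
\begin{proof}
Let $r(t)=\det(t-A)/\det(t-D)$. In case (i), $r=1-\varepsilon b^*(t-D)^{-1}b$ and $1/r=1+\varepsilon b^*(t-A)^{-1}b$. In case (ii), $r=t-a-b^*(t-D)^{-1}b$, and $1/r$ is the last diagonal entry of $(t-A)^{-1}$. The first two formulae follow by taking residues. The third is the equation $Az_j=a_jz_j$.
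\end{proof}

\subsection{The classical block}\label{ss:block}
Fix $k$ and a sufficiently deep pattern $\Lambda=(\lambda^N,\dots,\lambda^k,\mu^{k-1},\dots,\mu^2)$. We drop the index $k$ from $\zeta,\gamma,T,\Gamma,\phi,\psi,\chi$.

Let $\mathcal E\subset V_k\otimes M$ be the joint eigenspace of $1\otimes Z_j$, $j\geq k$, and $\Delta_0(Z_j)$, $j<k$, with these labels. It has dimension $k$, and $C_k$ acts on it by scalars. It has two orthonormal bases.
\begin{itemize}
\item The first consists of $u_0=f_k\otimes\xi_\Lambda$ and of coupled vectors $u_1,\dots,u_{k-1}\in V_{k-1}\otimes M$ of level $k-1$. We have $\Omega_{k-1}u_l=y_lu_l$.
\item The second consists of coupled vectors $z_1,\dots,z_k$ of level $k$. We have $\Omega_kz_a=x_az_a$.
\end{itemize}
By \eqref{eq:x}, the numbers $x_a$ and $y_l$ are the values of $\mathbf x_k$ and $\mathbf y_k$ on $\mathcal E$. They are all distinct because $\Lambda$ is deep.

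In the first basis, $\Omega_k$ has the form (ii) of Lemma \ref{ss:la}, with $D=\operatorname{diag}(y_l)$ and zero corner. In particular, $\sum x_a=\sum y_l$. Set $b_l=\ip{u_l}{\Omega_ku_0}$ and $c_a=\ip{u_0}{z_a}$. By the lemma, these numbers are non--zero, and
\begin{equation}\label{eq:za}
z_a=c_au_0+\sum_l\frac{c_ab_l}{x_a-y_l}\,u_l
\end{equation}

Set $X_a=e^{\hbar x_a}$ and $Y_l=e^{\hbar y_l}$. We have
\begin{equation}\label{eq:exp}
e^{\hbar x}-e^{\hbar y}=\hbar(x-y)\,q^{x+y}s(x-y),\qquad e^{\hbar x}+\zeta^{-2}=\zeta^{-1}q^x\gamma(x)
\end{equation}
Combining this with $s(0)=1$, $\sum x_a=\sum y_l$, and the formulae of Lemma \ref{ss:la} for $b_l^2$ and $c_a^2$, we get
\begin{equation}\label{eq:compare}
\begin{gathered}
\frac{\prod_a(Y_l-X_a)}{\prod_{m\neq l}(Y_l-Y_m)}=-\hbar^2q^{3y_l}\,T(y_l)\,b_l^2,\qquad
\frac{\prod_l(X_a-Y_l)}{\prod_{b\neq a}(X_a-X_b)}=\frac{q^{x_a}c_a^2}{T(x_a)}\\
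\frac{\prod_a(X_a+\zeta^{-2})}{\prod_l(Y_l+\zeta^{-2})}=\zeta^{-1}\Gamma
\end{gathered}
\end{equation}

\subsection{The standard step}\label{ss:standard}
Let $k$ be standard. Let $\hat{\mathcal E}\subset V_k\otimes M_\hbar$ be the joint eigenspace, with labels $\Lambda$, of the $1\otimes p^j$, $j\geq k$, and the $\tilde p^j$, $j<k$. It has two orthonormal bases, $\hat u_0,\dots,\hat u_{k-1}$ and $\hat z_1,\dots,\hat z_k$, and $\hat u_l=J_{k-1}u_l$ by induction. By \eqref{eq:eigen}, $\K_{k-1}$ is diagonal in the first basis, with entries $-\zeta^{-2},Y_1,\dots,Y_{k-1}$. The matrix $L_k$ is diagonal in the second, with entries $X_a$.

The map $\eta_k$ is $A_{k-1}$--linear and has entries in $A_k$. Hence $\hat b=\eta_k\xi_\Lambda$ lies in $\hat{\mathcal E}$, and $\eta_k^*$ maps $\hat{\mathcal E}$ to the line spanned by $\xi_\Lambda$. By \eqref{eq:rank1},
\[L_k=\K_{k-1}+\zeta^{-1}\hat b\hat b^*\quad\text{on }\hat{\mathcal E}\]
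Let $\hat b_l$ be the coordinates of $\hat b$ in the basis $(\hat u_l)$, and $\hat c_a=\ip{\hat b}{\hat z_a}$. Case (i) of Lemma \ref{ss:la}, together with \eqref{eq:exp}--\eqref{eq:compare}, gives
\[\hat b_0^2=\Gamma,\qquad\hat c_a^2=q^{2x_a}\frac{\gamma(x_a)}{T(x_a)}\,c_a^2,\qquad\hat b_l^2=\zeta^2q^{2y_l}\chi(y_l)^2\,b_l^2\quad(l\geq1)\]

Since $\hat b\equiv\sqrt2u_0$, we have $\hat b_0=\Gamma^{1/2}$ and $\hat c_a=q^{x_a}(\gamma(x_a)/T(x_a))^{1/2}c_a$. The sign of $\hat b_l$ is fixed by the last formula of the lemma and the congruence $\hat z_a\equiv z_a$. This gives $\hat b_l=\zeta q^{y_l}\chi(y_l)b_l$, and
\[\hat z_a=\Gamma^{1/2}\psi(x_a)\,c_a\hat u_0+\sum_{l\geq1}\phi(y_l,x_a)\frac{c_ab_l}{x_a-y_l}\,\hat u_l\]
Comparison with \eqref{eq:za} and \eqref{eq:SI} shows that $\hat z_a=J_{k-1}S_kz_a$. Since $\Omega_ku_0=\sum b_lu_l$, comparison with \eqref{eq:Theta} shows that $\hat b=\Theta_k\xi_\Lambda$.

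\subsection{The intermediate step}\label{ss:intermediate}
Let $k$ be intermediate, and define $\hat{\mathcal E}$ in the same way inside $V_{k+1}\otimes M_\hbar$. It has rank $k+1$. One orthonormal basis is
\[v_+\otimes\xi_\Lambda,\quad\hat u_1,\dots,\hat u_{k-1},\quad v_-\otimes\xi_\Lambda\]
By induction, $\hat u_l=J_{k-1}u_l$, while $J_{k-1}$ fixes $v_\pm\otimes\xi_\Lambda$. A second basis is $\hat z_0,\hat z_1,\dots,\hat z_k$, where $z_0=f_{k+1}\otimes\xi_\Lambda$. It diagonalises $\K_k$, with eigenvalues $-\zeta^{-2},X_1,\dots,X_k$.

By Lemma \ref{ss:calK} (1) and \eqref{eq:eigen}, the matrix of $\K_k$ in the first basis has the form
\[\begin{pmatrix}0&0&-\zeta^{-1}\\0&\operatorname{diag}(Y_l)&\hat b\\-\zeta^{-1}&\hat b^*&a\end{pmatrix}\]
for some column $\hat b$ and scalar $a$. Case (ii) of Lemma \ref{ss:la} applies, with $D=\operatorname{diag}(0,Y_1,\dots,Y_{k-1})$. Let $\hat c_j$ be the last coordinate of $\hat z_j$. Using \eqref{eq:exp}--\eqref{eq:compare}, we obtain
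\begin{gather*}
\hat c_0=\zeta^{-1/2}\Gamma^{-1/2},\qquad\hat c_a=\zeta^{1/2}q^{x_a}\psi(x_a)\,c_a\quad(a\geq1)\\
\hat b_l=\hbar\,\zeta^{-1/2}q^{y_l}\bigl(\gamma(y_l)T(y_l)\bigr)^{1/2}b_l
\end{gather*}
Here again the lemma gives the squares of these quantities, and the signs are fixed by $\hat z_j\equiv z_j$. The last formula of the lemma now yields
\begin{align*}
\hat z_a&=\psi(x_a)\,c_a\bigl(\zeta^{1/2}q^{x_a}v_--\zeta^{-1/2}q^{-x_a}v_+\bigr)\otimes\xi_\Lambda+\sum_l\phi(y_l,x_a)\frac{c_ab_l}{x_a-y_l}\,\hat u_l\\
\hat z_0&=\Gamma^{-1/2}\Bigl(\bigl(\zeta^{1/2}v_++\zeta^{-1/2}v_-\bigr)\otimes\xi_\Lambda-\sum_l\chi(y_l)\,b_l\,\hat u_l\Bigr)
\end{align*}
By \eqref{eq:za} and \eqref{eq:SII}, this says that $\hat z_j=J_{k-1}S_kz_j$ for $0\leq j\leq k$. The proof of Proposition \ref{ss:CG} is complete.

\section{Proof of the main theorem}\label{se:proof}

\subsection{Existence of $\Phi$}\label{ss:exist}
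Say that $a\in\Uh$ is \emph{represented} by $\mathsf a\in U\g[[\hbar]]$ if, for every $r$, there is a $d$ such that $a\xi=\mathsf a\xi$ modulo $\hbar^r$ for all $d$--deep vectors $\xi$. Let $\mathcal D$ be the set of elements which can be represented. Lemma \ref{ss:deep} has the following consequences.
\begin{itemize}
\item The element $\mathsf a$ is unique, and $\mathsf a\equiv a$.
\item $\mathcal D$ is a closed subalgebra, and $a\mapsto\mathsf a$ is a homomorphism.
\item If $\hbar a\in\mathcal D$, then $a\in\mathcal D$.
\end{itemize}

By Proposition \ref{ss:CG} (2), each entry $a$ of $\eta_k$ is represented by the corresponding entry $\mathsf a$ of $\Theta_k$. We claim that $a^*$ is represented by $\mathsf a^*$.

The commuting idempotents $1\otimes p^j_\lambda$ and $\tilde p^j_\mu$ have zero product unless $\mu-\lambda\in\{0,\pm\epsilon_b\}$, since this holds modulo $\hbar$. The vector $\eta_k\xi_\Lambda$ has the labels of $\Lambda$ for the $\tilde p^j$, $j<k$, and for the $1\otimes p^j$, $j\geq k$. Hence $a$ changes each row of any pattern by at most one unit. It follows that, for sufficiently deep $\xi$, only deep vectors $\xi'$ contribute to
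\[a^*\xi=\sum_{\xi'}\ip\xi{a\xi'}\,\xi'\]
By Lemma \ref{ss:deep} (1), the same holds for $\mathsf a^*\xi$ modulo $\hbar^r$. On deep vectors $\xi'$, the elements $a$ and $\mathsf a$ agree, which proves the claim.

If $N$ is even, $H_n$ is represented by itself. Indeed, it generates $A_2$ and has integer eigenvalues on the modules considered.

Lemma \ref{ss:calK} (2), applied to each standard $k\geq3$, now shows that $\mathcal D$ contains all the $H_i,E_i,F_i$. Thus $\mathcal D=\Uh$, and $\Phi(a)=\mathsf a$ defines a homomorphism. By the same lemma, it is given by \eqref{eq:Phi}--\eqref{eq:PhiD}. It is the identity modulo $\hbar$, and is therefore an isomorphism. It commutes with $*$, since it does so on the entries of the $\eta_k$ and on $H_n$. This proves part (1) of Theorem \ref{ss:main}.

\subsection{Compatibility with the chain}\label{ss:compat}
It suffices to prove that $\Phi(A_k)\subset U\g_k[[\hbar]]$, since equality then follows by reduction modulo $\hbar$. For standard $k$, this is clear from \ref{ss:formulae}.

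Let $k$ be intermediate. We claim that, on $V_{k+1}$,
\begin{equation}\label{eq:PhiK}
(1\otimes\Phi)(\K_k)=J_k\bigl(\pi_ke^{\hbar\Omega_k}-\zeta_k^{-2}f_{k+1}f_{k+1}^*\bigr)J_k^{-1}
\end{equation}
Multiply both sides on the right by $J_k$. By \eqref{eq:eigen} and Proposition \ref{ss:CG} (1), the two products agree modulo $\hbar^r$ on all sufficiently deep coupled vectors of level $k$. For $v\in V_{k+1}$ and $\Lambda$ sufficiently deep, $v\otimes\xi_\Lambda$ is a combination of such vectors. So \eqref{eq:PhiK} follows from Lemma \ref{ss:deep}.

The right--hand side of \eqref{eq:PhiK} has entries in $U\g_k[[\hbar]]$. Part (2) of the theorem now follows from Proposition \ref{ss:B} (3).

\subsection{Uniqueness and Gelfand--Tsetlin formulae}\label{ss:unique}
Let $\Psi$ be any homomorphism satisfying (1) and (2). Let $M$ be any irreducible finite--dimensional $\g$--module, possibly with half--integer highest weight. Pulling back $M[[\hbar]]$ by $\Psi$ gives a deformation of $M$, for which the classical form is contravariant.

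Since $\Psi$ maps the centre of $A_k$ onto $Z_k[[\hbar]]$, the idempotents $p^k_\nu$ of this deformation are the classical projections. Its quantum Gelfand--Tsetlin basis is therefore $(\xi_\Lambda)$. By (Q3), the deformation is isomorphic to $M_\hbar$ by an isometry $\equiv1$, and such an isometry preserves quantum Gelfand--Tsetlin bases.

It follows that the matrix of $a$ on $M_\hbar$ is that of $\Psi(a)$ on $M[[\hbar]]$. Taking $\Psi=\Phi$ proves part (4). Since finite--dimensional modules separate the elements of $U\g$, it also proves part (3).

\subsection{The coproduct}
The lifts $\hat u$ of the coupled vectors of level $N$ form the quantum Gelfand--Tsetlin bases of the summands of $V\otimes M_\hbar$. By \ref{ss:unique}, $\Delta(a)$ acts on the $\hat u$ as $\Delta_0(\Phi(a))$ acts on the $u$. Proposition \ref{ss:CG} (1) and the argument used for \eqref{eq:PhiK} then give
\[(1\otimes\Phi)\Delta(a)=J_N\,\Delta_0(\Phi(a))\,J_N^{-1},\qquad(1\otimes\Phi)(R_{21}R)=J_N\,e^{\hbar\Omega}J_N^{-1}\]
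where the first factors are evaluated on $V$. This proves part (5).

\subsection{Numerical values of $\hbar$}
Let $M$ be irreducible and finite--dimensional. Consider its real form, on which the contravariant form is positive definite. The operators $\Omega_k$ on $V\otimes M$ are real and symmetric, and the values of $\mathbf x_k$ and $\mathbf y_k$ are real. The functions $s$ and $\gamma_k$ are analytic and positive for real $u$ and $\hbar$. By the spectral decomposition of the $\Omega_k$ and $C_k$, the operators $S_k$ and $\Theta_k$ are therefore the Taylor series of analytic functions of $\hbar\in\mathbb R$.

The function $\Phi(q^{H_i})$ is symmetric and has characteristic polynomial $\prod_\mu(t-q^{\mu_i})$, where $\mu$ runs over the weights of $M$, because this is true of its Taylor series. It is thus positive definite, and its logarithm is analytic. So $\Phi(H_i)$, $\Phi(E_i)$ and $\Phi(F_i)$ are analytic on $\mathbb R$.

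By analytic continuation, these operators satisfy the relations of $U_q\g$ for every $q>0$, $q\neq1$. The resulting module has the character of $M$, so it is the irreducible module with the same highest weight. This proves part (6), and completes the proof of Theorem \ref{ss:main}.

\end{document}
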